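\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\bD}{\mathbf D}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Harm}{\mathrm{Harm}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\dv}{\,d\mathrm{vol}}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Fourier-Laplace transform with a Gaussian window]{Fourier-Laplace transform of polarized twistor $\cD$-modules with a Gaussian window}
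\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By theorems of Sabbah and Mochizuki, the Fourier-Laplace transform of a polarized twistor $\cD$-module is pure and polarized. We extend this from the Fourier kernel to its product with $e^{-c|t|^2}$, for every $c>0$, in any dimension and for arbitrary singularities. The transform then has infinite rank and no singular point, and a canonical Hilbert completion of it is harmonic. The construction is invariant under the compact symplectic group. In particular, it turns the usual Fourier-Laplace transformation into a unitary operator.
\end{abstract}

\subjclass[2020]{Primary 32S40; Secondary 14C30, 32C38}
\keywords{Harmonic metric, twistor $\cD$-module, Fourier-Laplace transform, Fock space}
\maketitle
\tableofcontents

\section*{Introduction}
A semisimple local system on a punctured Riemann sphere has a tame harmonic metric \cite{Si90}. C.~Sabbah proved that its Fourier-Laplace transform is again harmonic. More precisely, the transform of a polarized regular twistor $\cD$-module on $\PP^1$ is an object of the same kind on the dual affine line \cite[Th.~1 and Erratum]{Sa04}. The main point is that the Fourier integral of the sesquilinear pairing, at a frequency $\tau\neq0$, defines a pure and polarized twistor structure.

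This theorem has been extended in several ways. The point $\tau=\infty$ is treated in \cite[App.~A]{Sa08}. S.~Szabo described the transformation as a Nahm transformation and proved, for a class of singularities, that it is an isometry of moduli spaces \cite{Sz07,Sz14}. T.~Mochizuki's theory \cite{Mo11,Mo15} removes both the regularity assumption and the restriction to one variable.

All these results concern the purely oscillating kernel. In this article we multiply the kernel by a Gaussian window $e^{-c|t|^2}$. Equivalently, we let the transformed pairing evolve for a time $c$ under the heat equation. For $c>0$ the pairing no longer factors through a finite dimensional cohomology group, but lives on the whole module of global sections. The kernel is not holonomic over the holomorphic differential operators, so the direct image theorem does not apply. We prove that purity and positivity nevertheless hold, after completion, for every $c>0$. The dimension and the singularities are arbitrary, and so is $\tau$, which may be a singular point of the usual transform. The known case $c=0$ is an ingredient of the proof.

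We first use a linear symplectic transformation to reduce to a harmonic bundle without singularities on $\CC^n$. We tensor it with a harmonic bundle of Fock spaces, and develop Hodge theory for rapidly decreasing forms with these coefficients. As in \cite{Sa04}, purity comes from Simpson's observation that harmonic forms do not depend on the twistor parameter \cite{Si92}. The basic estimate adapts Gromov's argument with a primitive of the K\"ahler form \cite{Gr}: we find a primitive which is small near the spectral variety. Algebraic sections need not be square integrable against the window, and we obtain rapidly decreasing representatives for them by a dilation.

The idea that global sections, with an integrated polarization, should form an infinite dimensional Hodge structure is due to Schmid and Vilonen, who conjectured this for Hodge modules on flag varieties \cite{SV}; see also \cite{DV}. The Gaussian functional used here is the twisted trace of the Weyl algebra, as in \cite{GHRWZ}.

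\section{Statement of the results}

\subsection{Twistor $\cD$-modules on affine space}
We denote by $\la$ the twistor parameter and by $t=(t_1,\dots,t_n)$ the coordinates on $\CC^n$. We put $\eth_j=\la\partial_{t_j}$, and $d\mathrm{vol}$ is $\pi^{-n}$ times the Lebesgue measure.

By a \emph{polarized twistor module on $\CC^n$} we mean the localization $\cT=(\cM,\cM,C)$, along the hyperplane at infinity, of a wild pure twistor $\cD$-module of weight $0$ on $\PP^n$ polarized by $(\mathrm{id},\mathrm{id})$, in the sense of \cite{Mo11}. The regular objects of \cite{Sa05,Sa04} are included.

Let $\cO$ be the ring of germs of holomorphic functions along a disc $|\la|\leq r$, where $r>1$ may be taken as large as we wish. The sections of $\cM$ over the product of $\PP^n$ with this disc form a finitely generated $\cO[t]\langle\eth\rangle$-module $M$ without $\cO$-torsion. Its fibre $M_\la$ does not depend on $r$. For $m,m'\in M$ and $|\la|=1$, $C(m,m')$ is a tempered distribution on $\CC^n$. The operators $t_j,\eth_j$ act on it as $t_j,\la\partial_j$ through the first argument, and as $\ov t_j,-\la^{-1}\ov\partial_j$ through the second.

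Where $\cT$ is smooth, it comes from a harmonic bundle $(E,\theta,h)$. Write $\theta=\sum f_jdt_j$, and let $\nabla_j,\ov\nabla_j$ be the components of the Chern connection. Harmonicity means that the operators
\begin{equation}\label{eq:harm}
\la\nabla_j+f_j,\qquad\ov\nabla_j+\la f_j^*\qquad(1\leq j\leq n)
\end{equation}
commute for each $\la$. The last $n$ of them define a holomorphic bundle $E^\la$, which is flat if $\la\neq0$. An element $m\in M$ gives holomorphic sections $m(\la)$ of $E^\la$, depending holomorphically on $\la$. The operator $\eth_j$ acts as $\la\nabla_j+f_j$, and $C(m,m')=h(m(\la),m'(-\la))$ for $|\la|=1$.

\subsection{The transform with a Gaussian window}
The Fourier-Laplace transform $\wh\cT$ has the module $M$, on which $\tau_j$ acts as $\eth_j$ and $\eth_{\tau_j}$ as $-t_j$. Its pairing is the case $c=0$ of
\begin{equation}\label{eq:window}
\wh C_c(\tau)(m,m')=\int_{\CC^n}C(m,m')\,e^{\la\ov t\cdot\ov\tau-t\cdot\tau/\la}\,e^{-c|t|^2}\dv\qquad(c\geq0,\ |\la|=1).
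\end{equation}

\begin{definition}
A \emph{Hilbert polarization} of a scalar pairing $C'$ on $M$ is a Hilbert space $V$ together with linear maps $\iota_\la:M_\la\to V$ $(\la\in\CC)$, each with dense image, such that $\la\mapsto\iota_\la m$ is holomorphic for $m\in M$, and
\[
C'(m,m')=\langle\iota_\la m,\iota_{-\la}m'\rangle\qquad(|\la|=1).
\]
\end{definition}

When $\dim V<\infty$, this says that $C'$ is induced by a quotient of $M$ which is a pure polarized twistor structure of weight $0$. Thus, at a smooth point $\tau$ of $\wh\cT$, the theorems of Sabbah and Mochizuki give a Hilbert polarization of $\wh C_0(\tau)$, namely the fibre of the transformed harmonic bundle $(\wh E,\wh h)$.

A \emph{harmonic field} on $\CC^n$ is a family of Hilbert spaces $V_\tau$ with the following data. First, a $C^\infty(\CC^n)$-module $\Gamma$ of sections, with smooth scalar products and with dense values in each $V_\tau$. Second, a metric connection $\nabla$ on $\Gamma$ and $C^\infty$-linear endomorphisms $\theta_j$ of $\Gamma$, with adjoints on $\Gamma$, such that the operators $\la\nabla_j+\theta_j$, $\ov\nabla_j+\la\theta_j^*$ commute for each $\la$. In finite rank, this is a harmonic bundle.

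\subsection{The symplectic group}
The \emph{twist} of $\cT$ by a polynomial $q(t)$ is obtained by replacing $\eth_j$ with $\eth_j+\partial_jq$ and $C$ with $e^{q/\la-\la\ov q}C$. Twists by quadratic forms and the Fourier-Laplace transformation generate an action $\cT\mapsto g\cT$ of $G=\Sp(2n,\CC)$. The $\cO$-module $M$ is unchanged, the column $X=(t,\eth)$ is replaced with $gX$, and $C$ is transformed by the Weil representation, which is a true representation for the complex group \cite{We}.

Let $x=(t,w)$ be the coordinates on $\CC^{2n}$, and put $\Omega=\sum dw_j\wedge dt_j$ and $J(t,w)=(-w,t)$. The elements of $G$ commuting with $x\mapsto J\ov x$ form the compact group $K=\Sp(n)$. It contains the Fourier-Laplace transformation, and it fixes $e^{-|t|^2}$ in the Weil representation. Hence $\cT$ and $k\cT$ have the same pairing $\wh C_1(0)$ for $k\in K$.

Let $\Sigma\subset\CC^{2n}$ be the support of $M_0$, on which $w_j$ acts as $\eth_j$, and let $\Lambda$ be the cone at infinity of $\Sigma$. For $\la\neq0$, the holonomic module $M_\la$ has a characteristic variety for the Bernstein filtration, which we call its Bernstein cone. We say that $\cT$ is \emph{in good position} if the subspace $\{t=0\}$ meets $\Lambda$, and the Bernstein cones of uncountably many $M_\la$, only at the origin. For any $\cT$, a general $g\cT$ is in good position (Lemma~\ref{lem:good}).

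\begin{theorem}\label{th:main}
Let $\cT$ be any polarized twistor module on $\CC^n$. For every $c>0$ and every $\tau\in\CC^n$, the pairing $\wh C_c(\tau)$ has a canonical Hilbert polarization $(V_{c,\tau},\iota)$, in which all the maps $\iota_\la$ are injective. Write $V(\cT)=V_{1,0}$.
\begin{enumerate}
\item For fixed $c$, the $V_{c,\tau}$ form a harmonic field on the whole of $\CC^n$. The sections $\tau\mapsto\iota_\la m$ belong to $\Gamma$, and
\[
(\ov\nabla_j+\la\theta_j^*)\iota_\la m=0,\qquad(\la\nabla_j+\theta_j)\iota_\la m=-\iota_\la(t_jm).
\]
\item For $k\in K$ there is a unitary isomorphism $V(\cT)\simeq V(k\cT)$ compatible with all the $\iota_\la$. In particular $V(\cT)\simeq V(\wh\cT)$.
\item Some dense subspace of $V(\cT)$, containing all the $\iota_\la(M_\la)$, carries operators $B_1,\dots,B_{2n}$ and their adjoints, independent of $\la$, such that
\[
\iota_\la(t_jm)=(B_j-\la B_{n+j}^*)\iota_\la m,\qquad\iota_\la(\eth_jm)=(B_{n+j}+\la B_j^*)\iota_\la m.
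\]
\item If $\wh\cT$ is in good position, then for all $\la,\mu,\tau$,
\[
\lim_{c\to0}\langle\iota_\la m,\iota_\mu m'\rangle_{V_{c,\tau}}=\wh h_\tau\big(m(\la),m'(\mu)\big).
\]
\end{enumerate}
\end{theorem}

Here ``canonical'' means that the scalar products $\langle\iota_\la m,\iota_\mu m'\rangle$ do not depend on the choices made in the construction. The commutation relations between $t$ and $\eth$ translate into relations between the $B_a$ and the $B_a^*$. Among them are $[B_a,B_b]=0$ and $\sum[B_a^*,B_a]=n$, the equations considered in \cite{CT,BK}.

Every semisimple holonomic module over the Weyl algebra is of the form $M_1$, by \cite[Chap.~19]{Mo11}. Taking $\la=1$, we obtain the counterpart of \cite[Cor.~1]{Sa04}.

\begin{corollary}
Let $N$ be a semisimple holonomic $\CC[t_1,\dots,t_n]\langle\partial_t\rangle$-module. For each $c>0$, the flat bundle $(N\times\CC^n,\,d-\sum t_jd\tau_j)$ embeds in the harmonic field $(V_{c,\tau})_\tau$, compatibly with the flat connections and with dense image in every fibre.\qed
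\end{corollary}

\section{Gaussian twist of harmonic bundles and twistor $\cD$-modules}

\subsection{Results on wild twistor $\cD$-modules}
We use the following three facts from Mochizuki's theory.

\smallskip\noindent(A) \emph{Polarized twistor modules on affine spaces are preserved by affine changes of coordinates, inverse images by projections, twists by polynomials, and Fourier-Laplace transformation in some or all of the variables.}

The last assertion is the direct image theorem \cite[Chap.~18]{Mo11}. It gives a single direct image here, because the extensions $!$ and $*$ of the twisted inverse image coincide along the divisor at infinity of the integration variables. See \cite{Mo15} for these functors, and \cite[\S3]{CRS} for the transformation in several variables.

\smallskip\noindent(B) \emph{If $\cT$ is smooth on an affine Zariski open set, then for each $\la$ the holomorphic sections of $E^\la$ whose norm has moderate growth define an algebraic vector bundle $\cP E^\la$ on this set. This construction commutes with duality} \cite[Chap.~7]{Mo11}.

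\smallskip\noindent(C) \emph{Let $\cT$ be smooth on $\CC^n$, let $\la\neq0$, and let $t$ lie outside a proper algebraic cone. There is a basis $(v_i)$ of flat sections of $E^\la$, and there are finite Puiseux sums $a_i(y)$ whose derivatives are the eigenvalues of $\sum t_jf_j(yt)$ up to $O(1/y)$, with the following property. If $m\in M_\la$ is written $m(yt)=\sum m_i(y)v_i(yt)$, then for some $N$, as $y\to+\infty$,}
\[
|v_i(yt)|_h=O\big(y^Ne^{-(1+|\la|^2)\re(a_i(y)/\la)}\big),\qquad m_i(y)=O\big(y^Ne^{\re(a_i(y)/\la)}\big).
\]

Indeed, at a general point at infinity, $\cP E^\la$ has the irregular values $(1+|\la|^2)a_i$, while $M_\la$ is the prolongation $\mathcal QE^\la$, which has the same Stokes filtrations and the irregular values $a_i$ \cite[\S1.2, Chap.~7, 11, 19]{Mo11}. One takes a basis which splits the Stokes filtration near the ray.

\subsection{Families and good position}
Apply to $\cT$ a finite sequence of Fourier-Laplace transformations in $t$ and of twists by polynomials of degree $\leq2$ in $t$, whose coefficients depend polynomially on $s\in\CC^l$. By (A), the result is a polarized twistor module on $\CC^l\times\CC^n$. We call it a \emph{family}, and denote by $\cT_s$ the result of the same operations for fixed $s$.

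The module of the family is $M[s]$. The column $X$ is replaced with $X_s=g_sX$, where $g_s$ is affine symplectic. Following the operations one by one, we see that
\begin{equation}\label{eq:H}
\eth_{s_i}m=H_i(s,X_s)m\qquad(m\in M),
\end{equation}
where $H_i$ is a symmetrized polynomial of degree $\leq2$ in $X_s$, independent of $\la$. It is homogeneous quadratic if all the twists are. Let $U$ be the set of $s$ such that $\cT_s$ is in good position.

\begin{lemma}\label{lem:good}
The module $g\cT$ is in good position if and only if $g^{-1}\{t=0\}$ belongs to a certain nonempty Zariski open subset of the Lagrangian Grassmannian. A family is smooth on $U\times\CC^n$, and its restriction to $\{s\}\times\CC^n$ is $\cT_s$ for $s\in U$.
\end{lemma}

\begin{proof}
Let $F_k\subset M$ be the $\cO$-span of the monomials of degree $\leq k$ in $X$ applied to a finite set of generators. The support of $\mathrm{gr}^FM$ is an analytic family of cones $\Lambda_\la\subset\CC^{2n}$. The torsion of the modules $M/F_k$ has countable support. Outside this support and $0$, the cone $\Lambda_\la$ is the Bernstein cone of $M_\la$. Call $\la$ ordinary if it avoids these exceptional sets for all discs of integral radius.

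For a Lagrangian subspace $\ell$, the set of $\la$ such that $\Lambda_\la\cap\ell\neq\{0\}$ is analytic, by properness. So it is either finite or the whole disc. The condition on Bernstein cones therefore holds if and only if it holds for one ordinary $\la$, and it is Zariski open in $\ell$. By holonomicity, $\Lambda$ and the Bernstein cones have dimension $\leq n$. Since $G$ is transitive on $\PP^{2n-1}$ and $2(n-1)<2n-1$, a general $\ell$ meets a given such cone only at $0$. This proves the first assertion.

Let $s_0\in U$. For all but finitely many $\la$ in the disc, Nakayama's lemma gives
\begin{equation}\label{eq:Fk}
F_{k+1}=F_k+\textstyle\sum_jt_{s,j}F_k\quad\text{near $(\la,s_0)$, for all large $k$},
\end{equation}
where $t_{s,j}$ are the first $n$ components of $X_s$. Hence, near $s_0$, the $\cD$-module obtained from the family at a general $\la$ is $\cO$-coherent. The characteristic variety of a strict holonomic module does not depend on $\la$ \cite[\S1.2]{Sa05}. So the sheaf $\mathcal N$ underlying the family is coherent over the holomorphic functions on $U\times\CC^n\times\CC$.

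If $y$ is a local coordinate, strict specializability now implies that $y$ is injective on $\mathcal N$, and that the nearby cycles reduce to $\mathcal N/y\mathcal N$, with zero nilpotent endomorphism. By the axioms, this restriction is again polarized of weight $0$. By induction on the dimension, $\mathcal N$ is locally free and its restriction to each point is pure and polarized. Thus it comes from a harmonic bundle \cite[Lemmas 1.5.3 and 2.2.2]{Sa05}. Finally, the pairing of the family is the continuous family of the pairings of the $\cT_s$, which gives the last assertion.
\end{proof}

\subsection{The Gaussian twist}
Let $\cT$ be in good position, with harmonic bundle $E$ on $\CC^n$. We consider functions $u(t,w)\in E_t$ which are entire in $w\in\CC^n$, with the norm
\[
\|u\|^2=\int_{\CC^{2n}}|u|_h^2\,e^{-|t|^2-|w|^2}\dv .
\]
Thus we tensor $E$ with the Fock space \cite{Ba}, in which $w_j^*=\partial/\partial w_j$, and we multiply the metric by $e^{-|t|^2}$. Let $\cS^0$ be the Fr\'echet space of smooth $u$ which remain in $L^2$ after applying any word in $\nabla_j,\ov\nabla_j,t_j,\ov t_j,w_j,w_j^*$. Let $\cS^k$ be the corresponding space of $k$-forms in $dt_j,d\ov t_j$, these being orthonormal. The $f_j$ and $f_j^*$ act on $\cS^k$, by Lemma~\ref{lem:normal} below. Put
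\begin{align*}
Y_j&=\la(\nabla_j-\ov t_j)+f_j-w_j,&Y_{\ov j}&=\ov\nabla_j+\la(f_j^*-w_j^*),\\
Z_j&=t_j-\la w_j^*,&Z_{n+j}&=\zeta_j:=w_j+\la\ov t_j .
\end{align*}
With $b=(t,w)$, we have $Z=b+\la Jb^*$. From \eqref{eq:harm} and $[w_j^*,w_k]=\delta_{jk}$, one checks that the $Y$ commute with each other and with the $Z$. So we have a harmonic bundle of infinite rank, with Higgs field $\sum(f_j-w_j)dt_j$. Its differential is
\[
D^\la=\textstyle\sum_j(dt_j\wedge Y_j+d\ov t_j\wedge Y_{\ov j})=D+\la D'.
\]

Let $L$ be the exterior product with $i\sum dt_j\wedge d\ov t_j$. The K\"ahler identities $D^*=-i[L^*,D']$ and $D'^*=i[L^*,D]$ of \cite{Si92} are formal, and hold on $\cS^\bullet$. Consequently $\Delta=DD^*+D^*D$ commutes with $L$, $L^*$, $D^\la$ and $(D^\la)^*$, and the Laplacian of $D^\la$ is $(1+|\la|^2)\Delta$. Moreover $(D^\la)^*=i\ov\la[L^*,D^\mu]$ if $\la\ov\mu=-1$. Since $(n,0)$-forms are primitive, we obtain
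\begin{equation}\label{eq:orth}
\text{a $D^\mu$-closed $(n,0)$-form is orthogonal to $D^\la\cS^{n-1}$ if $\la\ov\mu=-1$.}
\end{equation}

\section{Proof of Theorem \ref{th:main}}

We consider a family, and let $s$ vary in a small closed polydisc in $U$. A single module in good position is a special case. We identify the bundles $E_s$ by unitary parallel transport along the radii of the polydisc. By Lemma~\ref{lem:normal}, $\cS^\bullet$ is then independent of $s$. All estimates below are uniform in $s$, which we mostly omit from the notation. We write $f_{s_i}$ for the components of the Higgs field along $U$. By \eqref{eq:H} at $\la=0$,
\begin{equation}\label{eq:fs}
f_{s_i}=H_i(s,t,f).
\end{equation}
Let $\Harm$ be the kernel of $\Delta$ in $\cS^n$.

\begin{proposition}\label{prop:hodge}
For $k\neq n$, $\Delta$ is a topological automorphism of $\cS^k$, and its inverse depends smoothly on $s$.
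\end{proposition}

It follows that $P=1-D\Delta^{-1}D^*-D^*\Delta^{-1}D$ is a continuous orthogonal projector of $\cS^n$ onto $\Harm$, smooth in $s$. If $\alpha\in\cS^n$ is $D^\la$-closed, then
\[
\alpha-(1+|\la|^2)^{-1}D^\la\Delta^{-1}(D^\la)^*\alpha
\]
is closed and coclosed, hence equal to $P\alpha$. Therefore \emph{the complex $(\cS^\bullet,D^\la)$ has cohomology in degree $n$ only, and $P$ identifies this cohomology with $\Harm$ for every $\la$}. An operator $A$ of degree $0$ commuting with $D^\la$ acts on it as $PA$.

\begin{proposition}\label{prop:iota}
There are injective linear maps $\iota_\la:M_\la\to\Harm$ with dense image, such that $\iota_\la m$ is holomorphic in $\la$ and smooth in $s$, and
\begin{gather}
\langle\iota_\la m,\iota_{-\la}m'\rangle=\int C(m,m')e^{-|t|^2}\dv\qquad(|\la|=1),\label{eq:pair}\\
\iota_\la(X_am)=PZ_a\iota_\la m\qquad(1\leq a\leq2n),\label{eq:Z}\\
P(\ov\nabla_{s_i}+\la f_{s_i}^*)\iota_\la m=0,\qquad P(\la\nabla_{s_i}+f_{s_i})\iota_\la m=\iota_\la(H_im).\label{eq:GM}
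\end{gather}
\end{proposition}

\subsection{Proof of Theorem \ref{th:main}}
We assume both propositions and proceed in four steps.

\smallskip\noindent(1) \emph{Existence for $c=1$, $\tau=0$.} Let $K^\circ$ be the set of $k\in K$ such that $k\cT$ is in good position. The Lagrangian Grassmannian is $K/\mathrm U(n)$, so $K^\circ$ is open, nonempty and connected by Lemma~\ref{lem:good}. For $k\in K^\circ$, apply Proposition~\ref{prop:iota} to $k\cT$, and complete $\Harm$ in $L^2$. This gives a Hilbert polarization of $\wh C_1(0)$ with injective maps $\iota_\la$. Since $k$ commutes with $x\mapsto J\ov x$, formula \eqref{eq:Z} gives assertion (3) with $B=k^{-1}Pb$.

\smallskip\noindent(2) \emph{Independence of $k$.} Let $k\in K^\circ$ and $\xi\in\mathrm{Lie}\,K$. The quadratic twists and their Fourier conjugates are connected algebraic subgroups which generate $G$. Hence some family of quadratic twists has a map $s\mapsto g_s\in G$ which is somewhere submersive. After composing with a fixed element, it is submersive at a point above $k$. We can thus lift the curve $\exp(s\xi)k$ holomorphically, for $s$ in a small disc.

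Along this curve, $\eth_sm=H(X_s)m$. The relation $[\eth_s,X_s]=0$ shows that $H(x)=\pm\frac12\Omega(\xi x,x)$. Therefore $H(J\ov x)=\ov{H(x)}$. For the symmetric matrix $\mathsf H$ of $H$, this means ${}^tJ\mathsf HJ=\ov{\mathsf H}$, so $\mathsf HJ$ is skew-Hermitian. Hence
\[
H(Z)=H(b)+\la A+\la^2H(b)^*,\qquad A=\textstyle\sum_{a,a'}(\mathsf HJ)_{aa'}(b_ab_{a'}^*+b_{a'}^*b_a)=-A^*.
\]
Restrict to real values $\sigma$ of $s$, and put $v=\iota_\la m$ with $\la\neq0$. By \eqref{eq:Z} and \eqref{eq:GM},
\[
P(\nabla_\sigma+\la^{-1}f_s+\la f_s^*)v=\la^{-1}PH(Z)v .
\]
Put $\Psi=H(t,f)-H(t,w)$. By \eqref{eq:fs}, the last formula reads
\[
P(\nabla_\sigma-A)v=-\la^{-1}P\Psi v-\la P\Psi^*v .
\]
Now $\Psi=\sum(f_j-w_j)\Psi_j$, where the $\Psi_j$ are polynomials in $t,f,w$, and so commute with $D$. Moreover $f_j-w_j$ is the anticommutator of $D$ with the contraction by $\partial/\partial t_j$. Thus $\Psi$ acts as zero on the cohomology of $D$. This gives $P\Psi P=0$, and $P\Psi^*P=0$ by adjunction. For $v'=\iota_\mu m'$ with $\mu\neq0$, we obtain
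\[
\frac d{d\sigma}\langle v,v'\rangle=\langle Av,v'\rangle+\langle v,Av'\rangle=0 .
\]
So $\langle\iota_\la m,\iota_\mu m'\rangle$ is locally constant, hence constant, on $K^\circ$. By continuity this also holds if $\la\mu=0$. This defines $V(\cT)$ canonically. It also proves assertion (2), since $\cT$ and $k\cT$ have the same $K$-orbit.

\smallskip\noindent(3) \emph{Arbitrary $c$ and $\tau$.} Let $\cT_{c,\tau}$ be obtained from $\cT$ by twisting by $-t\cdot\tau$, taking $\sqrt c\,t$ as the new coordinate, and multiplying the pairing by $c^{-n}$. The integral of its pairing against the standard Gaussian is $\wh C_c(\tau)$. We set $V_{c,\tau}=V(\cT_{c,\tau})$.

Translations do not change the cones which define good position. So, for fixed $c$, there is $k\in K$ such that all the $k\cT_{c,\tau}$ are in good position. They form a family with parameter $\tau$, in which $H_j$ acts on $M$ as the original operator $-t_j$. Let $\Gamma$ be the space of smooth families of elements of $\Harm$. Equip it with the metric connection $P\nabla$ and with $\theta_j=Pf_{\tau_j}$, whose adjoint is $Pf_{\tau_j}^*$. The operators $\la\nabla_{\tau_j}+f_{\tau_j}$ and $\ov\nabla_{\tau_j}+\la f_{\tau_j}^*$ commute with each other and with $D^\la$. Hence the operators which they induce on cohomology commute. With \eqref{eq:GM}, this is assertion (1).

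\smallskip\noindent(4) \emph{The limit $c\to0$.} The Fourier-Laplace transform of $\cT_{c,\tau}$ is the inverse image of $\wh\cT$ by $t\mapsto\tau+\sqrt c\,t$. If $\wh\cT$ is in good position, so is this inverse image, and we use it to compute $V_{c,\tau}$. Its constant $C_0$ (see \S\ref{ss:growth}) is $O(c)$. For bounded $\la$ and small $c$, the construction of \S\ref{ss:iota} therefore gives $\iota_\la m=P\alpha$, where $\alpha$ is the $D^\la$-closed form $m(\la,\tau+\sqrt c\,t)\,dt_1\wedge\dots\wedge dt_n$. By \eqref{eq:crude} for $\wh\cT$ and dominated convergence, the scalar product of two such forms tends to $\wh h_\tau(m(\la),m'(\mu))$.

It remains to see that $\|\alpha-P\alpha\|\to0$. If $\la\neq0$, put $\mu=-1/\ov\la$, and choose $m'$ with $m'(\mu,\tau)=m(\la,\tau)$ in $\wh E_\tau$. The corresponding form $\alpha'$ is orthogonal to $\alpha-P\alpha$, by \eqref{eq:orth}. Hence $\|\alpha-P\alpha\|\leq\|\alpha-\alpha'\|\to0$. The case $\la=0$ follows from the Cauchy formula.\qed

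\subsection{The Higgs field at infinity}
Let $d_\Lambda$ be the distance to $\Lambda$ in $\CC^{2n}$.

\begin{lemma}\label{lem:normal}
We have $|f_j|=O(1+|t|)$. All covariant derivatives in $(s,t)$ of the Higgs field and of the curvature have polynomial growth in $t$. The endomorphisms $\nabla_jf_k$, $[f_j,f_k^*]$ and $[\nabla_j,\ov\nabla_k]$ are $o(|t|^2)$. For every $\eps>0$ there is $C_\eps$ such that, for $e\in E_t$ and $w\in\CC^n$,
\begin{equation}\label{eq:dist}
d_\Lambda(t,w)\,|e|\leq\Big(\sum_j|(f_j-w_j)e|^2\Big)^{1/2}+(\eps|t|+C_\eps)|e| .
\end{equation}
\end{lemma}

\begin{proof}
The joint eigenvalues of $f(t)$ are the $w$ such that $(t,w)\in\Sigma$. By good position they are $O(1+|t|)$, and they satisfy $d_\Lambda(t,w)=o(|t|)$.

Recall Simpson's estimate \cite[\S2]{Si90} for a harmonic bundle with Higgs field $f\,dt$ on a disc of radius $r$. One has $\partial_t\partial_{\ov t}\log|f|^2\geq|[f,f^*]|^2/|f|^2$. If the eigenvalues are bounded by $a$, Ahlfors' lemma then gives $|f|\leq C(a+1/r)$ at the centre, with $C$ depending only on the rank. Applied to the lines parallel to the axes, this gives $|f_j|=O(1+|t|)$.

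After rescaling a ball of radius $(1+|t|)^{-1}$ to unit size, the Higgs field and the curvature are bounded. Elliptic regularity for the equations of a harmonic bundle then bounds all their derivatives in $t$. Derivatives in $s$ reduce to these, by \eqref{eq:fs} and the commutation of the operators \eqref{eq:harm} in all the variables $(s,t)$.

Let $(s_\nu,t_\nu)$ be a sequence with $|t_\nu|\to\infty$, and pull $E_{s_\nu}$ back by $y\mapsto t_\nu+y/|t_\nu|$. A subsequence converges smoothly on compact sets, in radial unitary gauges, to a harmonic bundle on $\CC^n$ with bounded Higgs field $f^\infty$. On each line parallel to the $j$th axis, $\log|f_j^\infty|^2$ is subharmonic and bounded above, hence constant. So $f_j^\infty$ is normal. Commuting normal matrices commute with each other's adjoints, so the limit has zero curvature. Then $f^\infty$ is constant by Liouville's theorem. This proves the $o(|t|^2)$ estimates.

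It also shows that $f(t_\nu)$ differs by $o(|t_\nu|)$ from a commuting normal tuple whose joint eigenvalues $w'$ satisfy $d_\Lambda(t_\nu,w')=o(|t_\nu|)$. Diagonalizing this tuple gives \eqref{eq:dist}.
\end{proof}

\subsection{A small primitive of the symplectic form}

\begin{lemma}\label{lem:prim}
For every $\eps>0$ there is a smooth $(0,1)$-form $\eta$ on $\CC^{2n}$, whose coefficients are positively homogeneous of degree $1$ outside the unit ball, such that
\[
\ov\partial\eta=\ov\Omega,\qquad|\eta(x)|\leq\eps|x|+C_\eps\big(d_\Lambda(x)+1\big).
\]
\end{lemma}

\begin{proof}
It is enough to treat one value of $s$, and to transport $\eta$ by the linear parts of the $g_s$.

The spectral variety $\Sigma$ is Lagrangian (see for instance \cite[Lemma~3.11]{Mo26}). The cone $\Lambda$ is the fibre over $z=0$ of the closure of $\{(zx,z):x\in\Sigma,\ z\in\CC^*\}$. On this closure $\Omega\wedge dz=0$. Near a general point of the special fibre of its normalization, $z$ is a power of a coordinate $y$. So $\Omega\wedge dy=0$, and $\Omega$ vanishes on the regular part of $\Lambda$. As $\Lambda$ is a cone, the $1$-form $\Omega(x,dx)$ vanishes there too. By Whitney's condition (a) it vanishes on each stratum of a Whitney stratification, hence along every real analytic arc in $\Lambda$.

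We claim that, for $x,x'$ in the intersection of $\Lambda$ with the unit sphere,
\begin{equation}\label{eq:whitney}
\Omega(x,x')=o(|x-x'|)\quad\text{uniformly as }|x-x'|\to0 .
\end{equation}
Otherwise, the curve selection lemma gives $\gamma>0$ and analytic arcs $x(\sigma),x'(\sigma)$ in $\Lambda$, with $x(0)=x'(0)$ and $|\Omega(x,x')|>\gamma|x-x'|$ for $\sigma>0$. But $\Omega(x,\dot x)=\Omega(x',\dot x')=0$, so
\[
\frac d{d\sigma}\Omega(x,x')=\Omega(\dot x,x'-x)+\Omega(x-x',\dot x')=O(|x-x'|).
\]
Thus $\Omega(x,x')$ vanishes at $\sigma=0$ to a higher order than $x-x'$, a contradiction.

Take a partition of unity $(\varphi_i)$ on the unit sphere, with supports of diameter $\leq\delta$, with $|d\varphi_i|\leq C/\delta$, and with multiplicity bounded independently of $\delta$. Extend it homogeneously of degree $0$. Whenever the support of $\varphi_i$ meets $\Lambda$ on the sphere, choose a point $x_i$ in the intersection. Summing over these indices, put
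\[
\chi(x)=\tfrac12\sum_i|x|\,\varphi_i(x)\,\ov{\Omega(x_i,x)},\qquad\eta=\tfrac12\ov{\Omega(x,dx)}-\ov\partial\chi .
\]
Then $\ov\partial\eta=\ov\Omega$. At a point $x\in\Lambda$ with $|x|=1$,
\[
2\eta=\sum_i\varphi_i\,\ov{\Omega(x-x_i,dx)}-\sum_i\ov{\Omega(x_i,x)}\;\ov\partial(|x|\varphi_i)=O(\delta)+o(\delta)/\delta
\]
by \eqref{eq:whitney}. So $|\eta|\leq\eps|x|$ on $\Lambda$ if $\delta$ is small. The coefficients of $\eta$ are homogeneous of degree $1$, hence Lipschitz, and this gives the required bound. Finally, we cut $\chi$ off near the origin.
\end{proof}

\subsection{End of the proof of Proposition \ref{prop:hodge}}
The isomorphisms $L^{n-k}:\cS^k\to\cS^{2n-k}$ commute with $\Delta$, so we assume $k<n$. Put $\bD=D+D^*$ and $Q(u)=\|\bD u\|^2=\|Du\|^2+\|D^*u\|^2$. Let $\rho\geq1$ be the operator which multiplies the component of degree $N$ in $w$ by $(|t|^2+N+n)^{1/2}$. Then $\|\rho u\|=\big\||x|u\big\|$.

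\smallskip\noindent(1) \emph{Gromov's argument.} We show that, for every $\eps>0$ and $u\in\cS^k$,
\begin{equation}\label{eq:gromov}
\|u\|^2\leq\eps\|\rho u\|\,Q(u)^{1/2}+C_\eps Q(u).
\end{equation}
Write $D=\sum e_aY_a$, where the $Y_a$ are taken at $\la=0$ and the $e_a$ are the exterior products with $dt_j,d\ov t_j$. Then
\begin{equation}\label{eq:bochner}
\Delta=\sum_aY_a^*Y_a+\sum_{a,a'}e_ae_{a'}^*[Y_a,Y_{a'}^*].
\end{equation}
By Lemma~\ref{lem:normal}, the commutators are endomorphisms of $E$ of size $o(|t|^2)$. The $f_j-w_j$ are among the $Y_a$. So \eqref{eq:dist} gives, for every $\eps'>0$,
\begin{equation}\label{eq:local}
\|d_\Lambda u\|\leq Q(u)^{1/2}+\eps'\|\rho u\|+C_{\eps'}\|u\| .
\end{equation}

For a function $\varphi(t,w)$, let $T_\varphi$ be the multiplication by $\varphi$ followed by the orthogonal projection onto functions holomorphic in $w$. Differentiation in $t$ and integration by parts in $w$ give
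\[
[\ov\nabla_j,T_\varphi]=T_{\partial\varphi/\partial\ov t_j},\qquad[f_j-w_j,T_\varphi]=T_{\partial\varphi/\partial\ov w_j}.
\]
For the form $\eta=\sum(\eta_j'd\ov w_j+\eta_j''d\ov t_j)$ of Lemma~\ref{lem:prim}, put $T=i\sum(dt_j\wedge T_{\eta_j'}+d\ov t_j\wedge T_{\eta_j''})$. The equation $\ov\partial\eta=\ov\Omega$ becomes $DT+TD=L$. Since $L^*L$ is a constant nonnegative matrix commuting with $\Delta$, we have $Q(Lu)\leq CQ(u)$. As $k<n$, it follows that
\[
\|u\|^2\leq\|Lu\|^2=\langle Tu,D^*Lu\rangle+\langle Du,T^*Lu\rangle\leq C\big\||\eta|u\big\|\,Q(u)^{1/2},
\]
where $C$ depends only on $n$. We insert the bound of Lemma~\ref{lem:prim}, and then \eqref{eq:local} with $\eps'=\eps/C_\eps$. Absorbing the term $\|u\|Q(u)^{1/2}$ and renaming $\eps$, we get \eqref{eq:gromov}.

\smallskip\noindent(2) \emph{A Hardy inequality with arbitrary constant.} For a Lipschitz function $\psi$ on $[1,\infty[$, put $\psi^\sharp(y)=\sup_{|y'-y|\leq1}|\psi'(y')|$. Then
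\begin{equation}\label{eq:comm}
\|[\bD,\psi(\rho)]u\|\leq C\|\psi^\sharp(\rho)u\| .
\end{equation}
Indeed, $\rho$ commutes with $f_j,f_j^*,\ov t_j$, and its gradient in $t$ is bounded. The operators $w_j,w_j^*$ are bounded by $\rho$ and change $\rho^2$ by $\pm1$, hence change $\rho$ by at most $1/\rho$.

Choose smooth functions $\psi_j$ $(j\geq0)$ supported in $[2^{j-1},2^{j+1}]$, with $\sum\psi_j^2=1$ on $[1,\infty[$ and $|\psi_j'|\leq C2^{-j}$. Put $u_j=\psi_j(\rho)u$. By \eqref{eq:gromov}, $\|u_j\|^2\leq(4^{j+1}\eps^2+2C_\eps)Q(u_j)$. So $\|\rho^{-1}u_j\|^2\leq20\eps^2Q(u_j)$ for $j\geq j(\eps)$. By \eqref{eq:comm}, $\sum Q(u_j)\leq2Q(u)+C\|\rho^{-1}u\|^2$, with $C$ independent of $\eps$. Summing over $j$, we find that for every $\eps>0$ there is $R_\eps$ such that
\begin{equation}\label{eq:hardy}
\|\rho^{-1}u\|^2\leq\eps Q(u)+2\|\mathbf 1_{\rho\leq R_\eps}u\|^2 .
\end{equation}
Let $W$ be the Hilbert space of $k$-forms $u$ such that $\rho^{-1}u$ and $\bD u$ are in $L^2$, derivatives being taken on each Taylor coefficient in $w$. Cutting off by functions of $\rho$, using \eqref{eq:comm}, and then regularizing, we see that $\cS^k$ is dense in $W$. So \eqref{eq:hardy} holds on $W$.

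\smallskip\noindent(3) \emph{Regularity.} We use Agmon's method of weights \cite{Ag}. Let $u\in W$ and $g\in\cS^k$ satisfy $\langle\bD u,\bD v\rangle=\langle g,v\rangle$ for all $v\in W$. Put $\psi=\min(\rho,a)^N$, so that $\psi^\sharp\leq C_N\psi/\rho$ uniformly in $a\geq1$. Take $v=\psi^2u$. Since the commutator changes $\rho$ by at most $1$, we get
\[
\|\psi\bD u\|^2\leq\|\rho\psi g\|\,\|\rho^{-1}\psi u\|+C_N\|\psi\bD u\|\,\|\rho^{-1}\psi u\| .
\]
Hence $Q(\psi u)\leq C_N(\|\rho^{-1}\psi u\|^2+\|\rho^{N+1}g\|^2)$. Apply \eqref{eq:hardy} to $\psi u$ with $\eps=1/(2C_N)$, and let $a\to\infty$. This gives
\begin{equation}\label{eq:agmon}
\|\rho^{N-1}u\|\leq C_N'\big(\|\rho^{N+1}g\|+\|\rho^{-1}u\|\big).
\end{equation}
By \eqref{eq:bochner} and Lemma~\ref{lem:normal}, $\Delta$ is $-\sum\nabla_j\ov\nabla_j$ plus terms of lower order in $t$, whose coefficients and their derivatives are bounded by powers of $\rho$. Interior elliptic estimates on balls of radius $(1+|t|)^{-1}$ therefore lose only powers of $\rho$. So $u\in\cS^k$, and each seminorm of $u$ is controlled by $\|\rho^{-1}u\|$ and a seminorm of $g$.

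\smallskip\noindent(4) \emph{Coercivity.} We claim that $\|\rho^{-1}u\|^2\leq CQ(u)$ on $W$, uniformly in $s$. Otherwise, there are $s_\nu\to s$ and $u_\nu$ with $\|\rho^{-1}u_\nu\|=1$ and $Q_{s_\nu}(u_\nu)\to0$. The condition $\rho\leq R$ involves only a ball in $t$ and finitely many Taylor coefficients in $w$. By ellipticity of $\bD$ and Rellich's lemma, a subsequence converges in $L^2$ on each such region. The limit $u$ belongs to $W$, satisfies $\bD u=0$, and is nonzero by \eqref{eq:hardy}. By (3), it belongs to $\cS^k$. This contradicts \eqref{eq:gromov}.

The Riesz representation theorem now gives a unique weak solution of $\Delta u=g$ in $W$. By (3), the operators $\Delta_s^{-1}$ preserve $\cS^k$ and are equicontinuous. Since $\Delta_s$ is smooth in $s$, the identity $\Delta_s^{-1}-\Delta_{s'}^{-1}=\Delta_s^{-1}(\Delta_{s'}-\Delta_s)\Delta_{s'}^{-1}$ shows that $\Delta_s^{-1}$ is smooth in $s$.\qed

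\subsection{The growth of algebraic sections}\label{ss:growth}
Let $m\in M$, $\la\neq0$ and $R\geq1$. We denote by $m_R(t)\in E_t$ the parallel transport of $m(Rt)$ for the flat connection of $E^\la$. It is a holomorphic section of $E^\la$. For $R=1$ we put $m_1=m$, also when $\la=0$.

Let $C_0$ be the maximum of $|w|/|t|$ on the cones $\Lambda\smallsetminus\{0\}$, and put
\[
\kappa(\la,R)=C_0\,\big|R^2-1-|\la|^2\big|\big/|\la|,\qquad\kappa(0,1)=0 .
\]

\begin{lemma}\label{lem:growth}
Let $\la_0\neq0$, $R_0\geq1$ and $\eps>0$. For $(\la,R)$ near $(\la_0,R_0)$, we have uniformly
\[
|m_R(t)|_h\leq C\exp\big((\kappa(\la_0,R_0)+\eps)|t|^2\big).
\]
The same holds near $\la_0=0$ with $R=R_0=1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:normal}, a flat section $v$ satisfies
\begin{equation}\label{eq:transport}
\big|d_t\log|v|_h\big|\leq C(|\la|+|\la|^{-1})(1+|t|).
\end{equation}
We first prove the rough bound
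\begin{equation}\label{eq:crude}
|m(\la,s,t)|_h\leq Ce^{C|t|^2},\quad\text{locally uniformly in $(\la,s)$}.
\end{equation}
Given $s_0$, choose a circle centred at $0$, surrounding the relevant values of $\la$, at each point of which \eqref{eq:Fk} holds. Let $\mathbf m$ be a column of generators of $F_k$ which includes $m$, with $k$ large. Locally on the circle and near $s_0$, we have $\eth_j\mathbf m=A_j\mathbf m$, where the matrices $A_j$ are affine in $t$. Gronwall's lemma in a flat frame, together with \eqref{eq:transport}, gives \eqref{eq:crude} on the circle. The maximum principle in $\la$ gives it inside. By \eqref{eq:transport}, $m_R$ satisfies a bound of the same form for $\la\neq0$.

We now fix $R$ and use Hartogs' lemma twice, in the following form. Suppose that a sequence of subharmonic functions is locally uniformly bounded above, and that its upper limit is almost everywhere at most a continuous function $\varphi$. Then, on a given compact set, the sequence is eventually at most $\varphi+\eps$.

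Fix $\la\neq0$. In (C) we have $a_i(y)=c_iy^2+o(y^2)$ with $|c_i|\leq C_0|t|^2$. Since $m_R(yt)=\sum m_i(Ry)v_i(yt)$, we get, for each $s$ and almost every $t$,
\[
\limsup_{y\to+\infty}y^{-2}\log|m_R(yt)|_h\leq\kappa(\la,R)|t|^2 .
\]
Apply (B) to the family, over an affine open subset of $U$. The identity of $\cP E^\la$ is a finite sum $\sum e_i\otimes\xi_i$ of products of algebraic sections of this bundle and of its dual. So the norm $|\cdot|_h$ is comparable to $\max|\xi_i(\cdot)|$ up to powers of $1+|t|$, locally uniformly in $s$. Hartogs' lemma applies to the plurisubharmonic functions $\nu^{-2}\log\max_i|\xi_i(m_R)(s,\nu t)|$, $\nu\in\mathbb N$. It shows that
\[
\phi_\nu(\la)=\nu^{-2}\sup_{s,\ |t|\leq\nu}\log|m_R(\la,s,t)|_h
\]
has upper limit at most $\kappa(\la,R)$.

The $\phi_\nu$ are subharmonic in $\la\neq0$, and across $0$ if $R=1$. They are locally uniformly bounded above, by the rough bound. A second application of Hartogs' lemma gives the assertion for fixed $R$. Finally, for $\la\neq0$ and $R'$ near $R$, \eqref{eq:transport} gives $|m_{R'}(t)|_h\leq e^{C|R-R'|(1+|t|^2)}|m_R(R't/R)|_h$. This yields the uniformity in $R$.
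\end{proof}

\subsection{End of the proof of Proposition \ref{prop:iota}}\label{ss:iota}
Write $dt=dt_1\wedge\dots\wedge dt_n$, and recall that $\zeta=w+\la\ov t$.

\smallskip\noindent(1) \emph{Definition of $\iota_\la$.} Put
\[
u_R(m)=m_R\,e^{(1-R)\,t\cdot\zeta/\la},\qquad\alpha_R(m)=R^nu_R(m)\,dt,
\]
the exponential being $1$ if $R=1$. A direct computation gives
\begin{equation}\label{eq:rules}
\begin{gathered}
Y_{\ov j}u_R(m)=0,\qquad Z_ju_R(m)=Rt_ju_R(m)=u_R(t_jm),\\
Y_ju_R(m)=R\big(u_R(\eth_jm)-Z_{n+j}u_R(m)\big),
\end{gathered}
\end{equation}
and, if $\la\neq0$,
\begin{equation}\label{eq:dR}
\partial_R\big(R^nu_R(m)\big)=\la^{-1}R^{n-1}\textstyle\sum_jY_j\big(t_ju_R(m)\big).
\end{equation}
In the Fock space, $\langle e^{a\cdot w},e^{a'\cdot w}\rangle=e^{a\cdot\ov{a'}}$. So, after integration in $w$, the integrand of $\|u_R(m)\|^2$ is
\begin{equation}\label{eq:size}
|m_R|_h^2\,\exp\Big(\Big[\frac{(R-1)^2}{|\la|^2}-2(R-1)-1\Big]|t|^2\Big).
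\end{equation}
Call $R$ \emph{admissible} for $\la$ if $0\leq R-1\leq2|\la|^2$ and $\kappa(\la,R)<1/2$. The bracket in \eqref{eq:size} is then at most $-1$. By Lemma~\ref{lem:growth} and interior estimates for holomorphic sections, $\alpha_R(m)$ belongs to $\cS^n$ and is smooth in $s$. It is $D^\la$-closed by \eqref{eq:rules}. We define
\[
\iota_\la m=P\alpha_R(m).
\]

If $u\in\cS^0$ is killed by all the $Y_{\ov k}$, then $Y_ju\,dt$ is $D^\la$-exact. The admissible values of $R$ form an interval containing $R_\la=(1+|\la|^2)^{1/2}$. So \eqref{eq:dR} shows that $\iota_\la m$ does not depend on $R$. For every $\la_0$, including $0$, the fixed value $R_{\la_0}$ is admissible for $\la$ near $\la_0$. The corresponding form is pointwise holomorphic in $\la$ and locally bounded in $\cS^n$. Hence $\iota_\la m$ is holomorphic.

Formula \eqref{eq:Z} follows from \eqref{eq:rules}. The operators $\la\nabla_{s_i}+f_{s_i}$ and $\ov\nabla_{s_i}+\la f_{s_i}^*$ commute with $D^\la$ and, by flatness, with $m\mapsto m_R$. With \eqref{eq:H}, this gives \eqref{eq:GM}.

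\smallskip\noindent(2) \emph{The pairing.} Let $\la\ov\mu=-1$, $R=R_\la$ and $R'=R_\mu$. By \eqref{eq:orth}, and then by integration in $w$,
\begin{equation}\label{eq:pairgen}
\langle\iota_\la m,\iota_\mu m'\rangle=\langle\alpha_R(m),\alpha_{R'}(m')\rangle=(RR')^n\int h(m_R,m'_{R'})\,e^{-RR'|t|^2}\dv .
\end{equation}
The pairing $h$ between $E^\la$ and $E^\mu$ is flat. If $|\la|=1$, then $\mu=-\la$ and $R'=R$, so $h(m_R,m'_R)(t)=C(m,m')(Rt)$. A change of variable gives \eqref{eq:pair}.

\smallskip\noindent(3) \emph{A Dolbeault lemma.} Fix $\la$. Algebraic vector bundles on $\CC^n$ are free, by the Quillen--Suslin theorem. Let $(e_i)$ be a basis of $\cP E^\la$. This basis and its dual have polynomial growth, as have all their derivatives. So it identifies $\cS^0$ with a finite sum of copies of the analogous space of scalar functions.

The latter is the space of smooth vectors for $3n$ independent harmonic oscillators, with annihilation operators $\partial_{t_j},\partial_{\ov t_j},\partial_{w_j}$ and vacuum $1$. Its vectors of finite level are the polynomials in $t,\ov t,w$. In our basis, $Y_{\ov j}=\partial_{\ov t_j}-\la\partial_{w_j}$. Thus the $Y_{\ov j}/R_\la$ are $n$ of the annihilation operators, after a unitary change of oscillators.

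In antiholomorphic degree $q$, the Laplacian of $\sum d\ov t_j\wedge Y_{\ov j}$ is therefore $\sum Y_{\ov j}^*Y_{\ov j}+qR_\la^2$. It preserves the level, and it is invertible on smooth vectors if $q>0$. So this complex is exact for $q>0$. Truncation by the level shows that the common kernel of the $Y_{\ov j}$ in $\cS^0$ is the closure of $\sum_i\CC[t,\zeta]e_i$.

By decreasing induction on the antiholomorphic degree, we deduce two facts. Every $D^\la$-closed $n$-form is cohomologous to a form $u\,dt$ with $u$ in this kernel. If such a form is exact, it has a primitive of type $(n-1,0)$.

\smallskip\noindent(4) \emph{Density.} Take $R=R_\la$. Let $\cX\subset\cS^0$ be the closed span of the $p(t,\zeta)u_R(m)$, for $p$ a polynomial and $m\in M_\la$. By \eqref{eq:rules}, $P(\cX\,dt)$ lies in the closure of $\iota_\la(M_\la)$. As $\cX$ is stable under $t$ and $\zeta$, it suffices by (3) to prove that $e_i\in\cX$.

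Let $(m^j)$ be a basis of $M_\la$ over $\CC[t]$. The matrix of the $m^j_R$ in the basis $(e_i)$ is entire and everywhere invertible. Since $\kappa(\la,R)=0$, it is $O(e^{\eps|t|^2})$ for every $\eps>0$. Its determinant is therefore the exponential of an affine function, and its inverse $(\varphi_{ij})$ satisfies the same bounds. By Cauchy's estimates, the Taylor series of $\varphi_{ij}$ converges for each norm $\sup|\cdot|e^{-\eps|t|^2}$, and so do its derivatives. Hence
\[
e_i\,e^{(1-R)t\cdot\zeta/\la}=\textstyle\sum_j\varphi_{ij}\,u_R(m^j)\in\cX .
\]
If $\la=0$, we are done. If $\la\neq0$, the computation leading to \eqref{eq:size} shows that $y\mapsto e_ie^{(1-y)t\cdot\zeta/\la}$ is holomorphic, with values in $\cS^0$, on a complex neighbourhood of $[1,R]$. All its derivatives at $y=R$ lie in $\cX$. So does its value $e_i$ at $y=1$.

\smallskip\noindent(5) \emph{Injectivity.} Assume that $\iota_\la m=0$ and $\la\neq0$. By \eqref{eq:Z}, $\iota_\la(pm)=0$ for all $p\in\CC[t]$. Apply \eqref{eq:pairgen} to $pm$ and $p'm'$, for all $p'\in\CC[t]$. We find that all the moments of $h(m_R,m'_{R'})e^{-RR'|t|^2}$ vanish. This function has Gaussian decay, so it is zero. The $m'_{R'}$ span each fibre of $E$, hence $m=0$.

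If $\la=0$, then (3) gives $m=\sum(f_j-w_j)\beta_j(t,w)$ with $\beta_j$ entire in $w$. For fixed $t$, consider the map $\sum_\gamma w^\gamma\beta_\gamma\mapsto\sum_\gamma f(t)^\gamma\beta_\gamma$ on entire functions with values in $E_t$. It kills the right-hand side and fixes the left-hand side. Hence $m=0$.\qed

\begin{remark}
Two questions remain open. First, the cohomology of $(\cS^\bullet,D^\la)$ is exactly the trivial bundle with fibre $\Harm$, but the density of $M$ in it is proved only fibre by fibre. We do not prove that constant sections are uniform limits of elements of $M$, nor that the canonical Hilbert polarization is the only one. Second, the convergence of the metrics in Theorem~\ref{th:main}(4) is proved only in good position, which forces $\wh\cT$ to be smooth on $\CC^n$. For an arbitrary $\cT$ we only know that the pairings $\wh C_c(\tau)$ tend to $\wh C_0(\tau)$ at the smooth points of $\wh\cT$. The other assertions of the theorem require no assumption on $\cT$.
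\end{remark}

\end{document}
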